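\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\down}[1]{_{\langle #1\rangle}}

\title[Optimality of Stanley's Gorenstein $h$-vector]{A short proof that Stanley's nonunimodal Gorenstein $h$-vector is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Migliore--Zanello classification of Gorenstein $h$-vectors of socle degrees 4 and 5 in small codimension, according to which nonunimodality first occurs in codimensions 13 and 17, respectively. Everything is deduced, over any field, from one lemma of linear algebra and the inequalities of Macaulay and Green. The same argument determines the Gorenstein $h$-vectors of socle degree 4 in every codimension.
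\end{abstract}

\maketitle

\section{Introduction}

Deciding which sequences are the $h$-vectors of graded artinian Gorenstein algebras is an old and largely unsolved problem. The answer is known in codimension at most 3 \cite{St}, where every such sequence is \emph{unimodal}: once it has gone down, it never goes up again. Unimodality can fail in each codimension $\geq 5$ \cite{BI}, and much work has gone into the shortest vectors for which it can fail at all. By symmetry these are $(1,r,a,r,1)$ and $(1,r,a,a,r,1)$, of socle degrees 4 and 5. They are nonunimodal exactly when $a<r$.

Stanley \cite{St} obtained the earliest example, $(1,13,12,13,1)$, from a trivial extension. Write $f(r)$ for the least $a$ such that $(1,r,a,r,1)$ is Gorenstein. Migliore, Nagel and Zanello \cite{MNZ} proved Stanley's conjecture that $f(r)\sim(6r)^{2/3}$, but exact values have been harder to find. Building on \cite{AS,BZ,MNZ}, Migliore and Zanello \cite[Theorems 3.2 and 3.4]{MZ} listed all Gorenstein $h$-vectors of socle degree 4 with $r\leq 17$ and of socle degree 5 with $r\leq 25$. In particular, they showed that Stanley's example has the least possible codimension in its socle degree. Later, Ahn, Migliore and Shin \cite{AMS} excluded $(1,19,17,19,1)$ in characteristic zero, and further values of $f(r)$ were found in \cite{BGIZ,CGIZ}.

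The proof in \cite{MZ} starts from the cases settled earlier and excludes five more vectors one at a time. After restricting to a general hyperplane, it uses Gotzmann's persistence theorem to produce a plane or a quadric surface. It then analyzes the saturation of an ideal case by case, with the help of further theorems on socles and on level algebras.

Here we replace all of this by one pair of inequalities (Proposition \ref{key}). In a Gorenstein algebra $A$, take a smallest space $X$ of linear forms that maximizes $\dim X-\dim XA_1$. Comparing the ranks of two bilinear forms shows that $X^2=0$, as in a trivial extension. The quotient $A/(0:X)$ is thus at most half as large as $A$, and yet it still controls $r-a$. Applying the bounds of Macaulay and Green to this quotient gives both classifications, in the wider ranges $r\leq 19$ and $r\leq 27$ (Theorems \ref{four} and \ref{five}). No earlier nonexistence result is used. As a by-product, we determine $f(r)$ for all $r$ (Theorem \ref{all}).

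The joint use of Macaulay's and Green's bounds in this problem comes from \cite{MNZ}, and the constructions in Lemma \ref{build} are standard. The quantity $\dim X-\dim XA_1$ is the linear analogue of Ore's deficiency in matching theory \cite{Or}, and is familiar from the ``shrunk subspaces'' of the theory of noncommutative rank \cite{FR,IQS}. Lemma \ref{zero} is an elementary form of the principle that a semistable object has no nonzero map to a semistable object of smaller slope \cite{HN}. To our knowledge, its application to Gorenstein $h$-vectors is new.

The ground field is arbitrary throughout.

\section{Preliminary facts}

By an \emph{algebra} we mean a standard graded artinian algebra $A=A_0\oplus\dots\oplus A_e$ over a field $k=A_0$, with $A_e\neq 0$. Its \emph{$h$-vector}, or Hilbert function, is given by $h_i=\dim_k A_i$. Its \emph{codimension} is $h_1$ and its \emph{socle degree} is $e$. It is \emph{level} if no nonzero form of degree less than $e$ is annihilated by $A_1$. It is \emph{Gorenstein} if it is level and $h_e=1$; equivalently, $A_e\cong k$ and the multiplication pairings $A_i\times A_{e-i}\to A_e$ are all perfect. We then call its $h$-vector Gorenstein as well. For subspaces $U$ and $V$, we write $UV$ for the span of all products $uv$.

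Extending the field preserves the Gorenstein property and the $h$-vector. So we may, and do, assume that $k$ is infinite when proving that a vector is not Gorenstein.

\begin{definition}
Let $d\geq 1$. Each positive integer has a unique expression
\[
n=\binom{n_d}{d}+\binom{n_{d-1}}{d-1}+\dots+\binom{n_j}{j},\qquad n_d>\dots>n_j\geq j\geq 1 .
\]
With the convention that $\binom{m}{i}=0$ for $m<i$, put
\[
n\up d=\sum_{i=j}^d\binom{n_i+1}{i+1},\qquad n\down d=\sum_{i=j}^d\binom{n_i-1}{i},\qquad 0\up d=0\down d=0 .
\]
Both are nondecreasing functions of $n$ (see \cite[Section 4.2]{BH}).
\end{definition}

We quote two classical theorems, both valid in every characteristic; see \cite{Ma,Gr} or \cite[Theorems 4.2.10 and 4.2.12]{BH}.

\begin{theorem}\label{MG}
\leavevmode
\begin{itemize}
\item[(i)] {\em (Macaulay)} A finite sequence $(1,c_1,c_2,\dots)$ of nonnegative integers is the Hilbert function of an algebra if and only if $c_{d+1}\leq c_d\up d$ for all $d\geq 1$.
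\item[(ii)] {\em (Green)} If $k$ is infinite, $B$ is an algebra and $L\in B_1$ is general, then $\dim (B/LB)_d\leq(\dim B_d)\down d$ for all $d\geq 1$.
\end{itemize}
\end{theorem}

For Theorems \ref{four} and \ref{five} we need only the following values of Macaulay's bound:
\begin{equation}\label{mac}
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
n\up2&0&1&2&4&5&7&10\\
n\up3&0&1&2&3&5&6&7
\end{array}
\end{equation}
and the four values $5\down2=2$, $8\down2=4$, $9\down3=3$, $15\down3=6$ of Green's. If $(b_d)$ and $(c_d)$ are the Hilbert functions of $B$ and $B/LB$, with $L$ general, the latter give
\begin{equation}\label{green}
\begin{aligned}
c_2\geq 3&\ \Rightarrow\ b_2\geq 6, &\qquad c_3\geq 4&\ \Rightarrow\ b_3\geq 10,\\
c_2\geq 5&\ \Rightarrow\ b_2\geq 9, &\qquad c_3\geq 7&\ \Rightarrow\ b_3\geq 16.
\end{aligned}
\end{equation}

Our examples come from three well-known constructions, whose proofs we include. The second is the trivial extension of Reiten \cite{Re} and Stanley \cite{St}.

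\begin{lemma}\label{build}
Let $e\geq 4$. The following are Gorenstein $h$-vectors of socle degree $e$:
\begin{itemize}
\item[(i)] $(1,r,a,\dots,a,r,1)$, whenever $1\leq r\leq a\leq\binom{r+1}{2}$;
\item[(ii)] $(1,\,b_1+b_{e-1},\,b_2+b_{e-2},\,\dots,\,b_{e-1}+b_1,\,1)$, whenever $(1,b_1,\dots,b_{e-1})$ is the $h$-vector of a level algebra $B$;
\item[(iii)] $(1,h_1+1,\dots,h_{e-1}+1,1)$, whenever $(1,h_1,\dots,h_{e-1},1)$ is the $h$-vector of a Gorenstein algebra $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R=k[x_1,\dots,x_r]$, and let $S\subseteq k^r$ consist of the unit vectors $\varepsilon_1,\dots,\varepsilon_r$ and $a-r$ of the sums $\varepsilon_i+\varepsilon_j$ with $i<j$. The evaluation map $R_d\to k^S$ is injective for $d\leq 1$. It is surjective for $d\geq 2$, as the monomials $x_i^{d-1}x_j$ and $x_i^d$ show. Hence the pairings $R_d\times R_{e-d}\to k$ given by $(u,v)\mapsto\sum_{p\in S}u(p)v(p)$ have ranks $1,r,a,\dots,a,r,1$. Divide $R$ by their kernels and by all forms of degree greater than $e$.

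(ii) Put $A_i=B_i\oplus\Hom_k(B_{e-i},k)$, with product $(u,\varphi)(v,\psi)=(uv,u\psi+v\varphi)$, where $(u\psi)(w)=\psi(uw)$. The pairing into $A_e=k$ is $\psi(u)+\varphi(v)$, which is perfect. Since $B$ is level, $B_j\to\Hom_k(B_1,B_{j+1})$ is injective for $j<e-1$. Dually, $B_1\Hom_k(B_{j+1},k)=\Hom_k(B_j,k)$, so $A$ is generated in degree 1.

(iii) Take $A[y]/(yA_1,\,y^e-\sigma)$, where $\sigma$ spans $A_e$. This adds to $A$ the basis elements $y,\dots,y^{e-1}$, which are orthogonal to $A$ and satisfy $y^iy^{e-i}=\sigma$.
\end{proof}

\section{Main Results}

\begin{definition}
Let $B$ be an algebra. The \emph{defect} of a subspace $V\subseteq B_i$ is
\[
\df V=\dim V-\dim VB_1 .
\]
We call $V$ \emph{critical} if all its proper subspaces have strictly smaller defect.
\end{definition}

Among the subspaces of $B_i$ of largest defect, one of least dimension is critical. The heart of the proof is that, in the presence of Gorenstein duality, critical subspaces annihilate one another.

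\begin{lemma}\label{zero}
Let $A$ be Gorenstein of socle degree $e$, and let $X\subseteq A_1$ be critical. Let $B=A/J$, where $J$ is a proper homogeneous ideal with $XJ=0$. If $i\leq e-2$ and $W\subseteq B_i$ is critical in $B$, then $XW=0$.
\end{lemma}

\begin{proof}
Since $XJ=0$, the product of an element of $XA$ with an element of $B$ is well defined in $A$. Fix $z\in A_{e-2-i}$. The rule $(u,v)\mapsto uvz\in A_e\cong k$ defines two bilinear forms
\[
P\colon X\times WB_1\to k,\qquad Q\colon XA_1\times W\to k,
\]
of ranks $p$ and $q$, say. Let $X'\subseteq X$ be the left kernel of $P$, and $W'\subseteq W$ the right kernel of $Q$. For $\ell\in A_1$ we have $P(x,w\ell)=Q(x\ell,w)$. So $X'A_1$ lies in the left kernel of $Q$, and $W'B_1$ lies in the right kernel of $P$. Therefore
\begin{align*}
\df X'&\geq(\dim X-p)-(\dim XA_1-q)=\df X+(q-p),\\
\df W'&\geq(\dim W-q)-(\dim WB_1-p)=\df W+(p-q).
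\end{align*}
As $W$ is critical, the second line gives $p\leq q$. As $X$ is critical, the first line then gives $X'=X$, that is, $XWA_1z=0$. This holds for every $z$, so the subspace $XW$ of $A_{i+1}$ is orthogonal to $A_{e-1-i}$. Hence $XW=0$.
\end{proof}

\begin{proposition}\label{key}
Let $A$ be Gorenstein with $h$-vector $(h_0,\dots,h_e)$, where $e\geq 4$ and $h_1>h_2$. Then $A$ has a graded quotient $B$ such that, for every $L\in B_1$, the Hilbert functions $(b_i)$ of $B$ and $(c_i)$ of $B/LB$ satisfy
\[
h_2\geq b_2+b_{e-2}\qquad\text{and}\qquad h_1-h_2\leq c_{e-1}-c_2 .
\]
\end{proposition}

\begin{proof}
Choose a critical $X\subseteq A_1$ whose defect is the largest among all subspaces of $A_1$. It is nonzero, because $\df A_1=h_1-h_2>0$. Put $J=(0:X)$ and $B=A/J$. For $i\leq e-1$, the space $J_i$ is the orthogonal complement of $XA_{e-1-i}$, so $b_i=\dim XA_{e-1-i}$. In particular,
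\[
b_{e-1}=\dim X,\qquad b_{e-2}=\dim XA_1 .
\]

Lemma \ref{zero}, applied with the zero ideal and $W=X$, gives $X^2=0$. Thus $XA_1\subseteq J_2$, and so $b_{e-2}\leq h_2-b_2$. This is the first inequality.

For the second, note that $J_1A_1\subseteq J_2$. By the choice of $X$,
\[
(h_1-b_1)-(h_2-b_2)\leq\df J_1\leq\df X=b_{e-1}-b_{e-2}.
\]
Let $K_i$ be the kernel of $L\colon B_i\to B_{i+1}$. Since $b_{i+1}-b_i=c_{i+1}-\dim K_i$, the last display can be rewritten as
\[
h_1-h_2\leq c_{e-1}-c_2-(\dim K_{e-2}-\dim K_1).
\]
It remains to see that $\dim K_1\leq\dim K_{e-2}$. Let $i\leq e-2$. By Lemma \ref{zero}, a critical subspace of $B_i$ annihilates $X$, and so is zero by the definition of $B$. Hence no subspace of $B_i$ has positive defect. As $K_iB_1\subseteq K_{i+1}$, we obtain $\dim K_i\leq\dim K_iB_1\leq\dim K_{i+1}$, and the claim follows.
\end{proof}

We can now read off the classification in socle degree 4. For $r\leq 17$ it is \cite[Theorem 3.2]{MZ}.

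\begin{theorem}\label{four}
For $1\leq r\leq 19$, the vector $(1,r,a,r,1)$ is Gorenstein if and only if either $r\leq a\leq\binom{r+1}{2}$, or $a=r-1$ and $r\geq 13$. Moreover, the codimensions of the nonunimodal Gorenstein $h$-vectors of socle degree 4 are exactly the integers $r\geq 13$.
\end{theorem}

\begin{proof}
Suppose that $(1,r,a,r,1)$ is Gorenstein. Clearly $a\leq\binom{r+1}{2}$. If $a<r$, Proposition \ref{key} with $L$ general gives
\[
a\geq 2b_2,\qquad r-a\leq c_3-c_2 .
\]
Now use \eqref{mac} and then \eqref{green}.
\begin{itemize}
\item If $r-a\geq 1$, then $c_2\geq 3$. So $b_2\geq 6$, whence $a\geq 12$ and $r\geq 13$.
\item If $r-a\geq 2$, then $c_2\geq 5$. So $b_2\geq 9$, whence $a\geq 18$ and $r\geq 20$.
\end{itemize}

Conversely, Lemma \ref{build}(i) supplies the vectors with $a\geq r$. Part (ii), applied to the level algebra $k[x,y,z]/(x,y,z)^4$ with $h$-vector $(1,3,6,10)$, gives Stanley's $(1,13,12,13,1)$. Part (iii) then gives $(1,r,r-1,r,1)$ for all $r\geq 13$.
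\end{proof}

Socle degree 5 is handled in the same way. For $r\leq 25$ the next statement is \cite[Theorem 3.4]{MZ}.

\begin{theorem}\label{five}
For $1\leq r\leq 27$, the vector $(1,r,a,a,r,1)$ is Gorenstein if and only if either $r\leq a\leq\binom{r+1}{2}$, or $a=r-1$ and $r\geq 17$, or $a=r-2$ and $r\geq 18$. Moreover, the codimensions of the nonunimodal Gorenstein $h$-vectors of socle degree 5 are exactly the integers $r\geq 17$.
\end{theorem}

\begin{proof}
Suppose that $(1,r,a,a,r,1)$ is Gorenstein. Again $a\leq\binom{r+1}{2}$. If $a<r$, Proposition \ref{key} with $L$ general gives
\[
a\geq b_2+b_3,\qquad r-a\leq c_4-c_2 .
\]
By \eqref{mac}, we have $c_4-c_2\leq 0$ when $c_2\leq 2$, and $c_4-c_2\leq 2$ when $c_2\leq 4$. Using \eqref{mac} once more and then \eqref{green}, we find the following.
\begin{itemize}
\item If $r-a\geq 1$, then $c_2\geq 3$, so $c_4\geq 4$, so $c_3\geq 4$. Hence $a\geq 6+10=16$.
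\item If $r-a\geq 3$, then $c_2\geq 5$, so $c_4\geq 8$, so $c_3\geq 7$. Hence $a\geq 9+16=25$ and $r\geq 28$.
\end{itemize}
This proves that the stated conditions are necessary.

Conversely, Lemma \ref{build}(i) supplies the vectors with $a\geq r$. The algebra $k[x,y,z]/(x,y,z)^5$ and its quotient by $x^4$ are level, since multiplication by $z$ is injective in degrees at most 3. Their $h$-vectors are $(1,3,6,10,15)$ and $(1,3,6,10,14)$. As in \cite{AS,MZ}, we obtain the Gorenstein $h$-vectors $(1,18,16,16,18,1)$ and $(1,17,16,16,17,1)$, here by part (ii). Part (iii) then gives $a=r-2$ for all $r\geq 18$, and $a=r-1$ for all $r\geq 17$.
\end{proof}

This completes the proof of the theorems of Migliore and Zanello. We end by showing that in socle degree 4, Proposition \ref{key} is sharp in every codimension.

\begin{theorem}\label{all}
Let $r,a\geq 1$, and write $\lfloor a/2\rfloor=\binom{n+1}{2}+j$ with $0\leq j\leq n$. Then $(1,r,a,r,1)$ is Gorenstein if and only if
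\[
a\leq\binom{r+1}{2}\qquad\text{and}\qquad r-a\leq\binom n3+\binom{j-1}{2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{build}(i) we may assume $r>a$, so that the first condition holds. If $n\leq 2$, then the second condition fails; also $a\leq 11$, so the vector is not Gorenstein by the proof of Theorem \ref{four}. Let $n\geq 3$, and put
\[
i=\max(j-1,0),\qquad \gamma=\lfloor a/2\rfloor\down2=\binom n2+i .
\]
For $N=\binom m2+l$ with $0\leq l<m$, we have $N\up2-N=\binom m3+\binom l2$. This is nondecreasing in $N$, and the second condition reads $r-a\leq\gamma\up2-\gamma$.

If the vector is Gorenstein, Proposition \ref{key} gives $b_2\leq\lfloor a/2\rfloor$, so $c_2\leq\gamma$ by Green's theorem. By Macaulay's theorem,
\[
r-a\leq c_3-c_2\leq c_2\up2-c_2\leq\gamma\up2-\gamma .
\]

Conversely, suppose that $r-a\leq\gamma\up2-\gamma$. Let $s=n-1$ if $i=0$, and $s=n$ otherwise. By Macaulay's theorem there is an algebra $C$ with $h$-vector $(1,s,\gamma,\gamma+r-a)$. Let $B$ be the polynomial ring $C[t]$ modulo all forms of degree at least 4. It is level, since multiplication by $t$ is injective in degrees at most 2. Its Hilbert function satisfies
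\[
b_2=1+s+\gamma\leq\lfloor a/2\rfloor,\qquad b_1+b_3=2b_2+r-a .
\]
Apply Lemma \ref{build}(ii) to $B$, and then part (iii) exactly $a-2b_2$ times. The result is $(1,r,a,r,1)$.
\end{proof}

\begin{remark}
None of the vectors left undecided in \cite[Remark 3.5]{MZ} is Gorenstein. Theorem \ref{four} excludes $(1,18,16,18,1)$ and $(1,19,17,19,1)$, which in characteristic zero is due to \cite{AMS}. Theorem \ref{all} excludes $(1,r,r-3,r,1)$ for $r\leq 22$. In socle degree 5, we saw that $r-a\geq 3$ forces $a\geq 25$. This excludes $(1,26,23,23,26,1)$, $(1,27,24,24,27,1)$ and $(1,28,24,24,28,1)$.
\end{remark}

\end{document}
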